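\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ma}{\mathcal{M}_1(\mathbb{R}_+)}
\newcommand{\Mc}{\mathcal{M}_{1/2}^{\sigma}(\mathbb{R}_-)}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Large Deviations for a Non-Centered Wishart Matrix\\ via the Heat Equation}
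\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the large deviation principle of Hardy and Kuijlaars for the spectral measure of a non-centered complex Wishart matrix, whose rate function comes from a vector equilibrium problem with an upper constraint. The model is the centered one tilted by a unitary integral. We estimate this integral uniformly by observing that the Br\'ezin--Gross formula defines an approximate eigenfunction of the Laplacian, and by running the heat flow. The same formula gives the value of the constrained minimization, so the rate function is obtained in closed form. Multiple orthogonal polynomials, Bessel functions and auxiliary particles are not needed.
\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}

For unitary invariant random matrices, the eigenvalues form a Coulomb gas, and their empirical measure obeys a large deviation principle (LDP) governed by the logarithmic energy $I(\mu)=I(\mu,\mu)$, where
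\[
I(\mu,\nu)=\iint\log\frac1{|x-y|}\,d\mu(x)d\nu(y).
\]
This goes back to Ben Arous and Guionnet \cite{BAG}, and to Hiai and Petz \cite{HP} for centered Wishart matrices. When the matrix has a non-zero mean, the eigenvalue density acquires an integral over the unitary group, and the difficulty is to control that factor.

Two methods have been used. The first is dynamical. It was developed by Guionnet and Zeitouni \cite{GZ} for Hermitian matrices, and by Guionnet and Huang \cite{GH} for rectangular matrices with a general mean. It passes through a LDP for a measure-valued process, and yields a rate function which is an infimum over paths. The second is due to Hardy and Kuijlaars \cite{HK} and concerns Wishart matrices whose mean has equal singular values. They start from a determinant of Bessel functions and use a Nikishin structure to add a second family of particles, located at rescaled Bessel zeros on the negative axis. They then prove a LDP for the two families together. This requires care, because the new particles are discrete, are not confined, and may meet the eigenvalues at the origin. Their rate function is given by a vector equilibrium problem which had appeared in \cite{KMW,KR}.

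The purpose of this paper is to prove the theorem of \cite{HK} by estimating the unitary integral directly. Its large $N$ limit was computed in the physics literature by Br\'ezin and Gross \cite{BG}, see also \cite{BN} and the review \cite[Section 3.2]{RCV}, by dropping the second derivatives in a system of differential equations. Rigorous expansions for small fields are the subject of \cite{No}. We show that the Br\'ezin--Gross formula solves the Laplace eigenvalue equation up to a uniformly small error, and that this single equation suffices to justify the formula.

\subsection{The matrix model and the equilibrium problem}

Fix $a>0$ and an integer $\alpha\geq0$, and write $b=\sqrt a$ and $M=N+\alpha$. On complex $M\times N$ matrices we use the scalar product $\langle X,Y\rangle=\re\tr(X^*Y)$ and its norm $\|\cdot\|$. The model is
\begin{equation}\label{model}
d\p_N(X)=\Big(\frac N\pi\Big)^{MN}e^{-N\|X-A\|^2}dX,
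\qquad A=\begin{bmatrix} b\,\mathrm{Id}_N\\ 0\end{bmatrix}.
\end{equation}
We denote by $x_1,\ldots,x_N$ the eigenvalues of $X^*X$ and set $\mu_X=\frac1N\sum_i\delta_{x_i}$. When $X$ is random we write $\mu^N$ for $\mu_X$. It belongs to the space $\Ma$ of probability measures on $\R_+=[0,\infty)$, which carries the weak topology.

Let $\sigma$ be the measure on $\R_-=(-\infty,0]$ with density $\frac b\pi|u|^{-1/2}$, and let $\Mc$ be the set of measures $\nu\leq\sigma$ of mass $1/2$. The functional to be minimized on $\Ma\times\Mc$ is, formally,
\begin{equation}\label{formal}
I(\mu)-I(\mu,\nu)+I(\nu)+\int\big(x-2b\sqrt x\,\big)d\mu(x).
\end{equation}
Its precise definition in \cite{HK0,HK} uses the map $T(x)=(x,x^2)/(1+x^2)$, which embeds $\R$ in a circle of diameter $1$. Put
\begin{equation}\label{IT}
I_T(\mu,\nu)=I(T_*\mu,T_*\nu)=\iint\log\frac{\sqrt{1+x^2}\sqrt{1+y^2}}{|x-y|}\,d\mu(x)d\nu(y),
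\end{equation}
where the kernel is non-negative, and $I_T(\mu)=I_T(\mu,\mu)$. Then
\begin{equation}\label{J}
\J(\mu,\nu)=I_T(\mu)-I_T(\mu,\nu)+I_T(\nu)+\int\Big(x-2b\sqrt x-\frac34\log(1+x^2)\Big)d\mu(x)
\end{equation}
if $I_T(\mu)$ and $I_T(\nu)$ are finite, and $\J(\mu,\nu)=+\infty$ otherwise. If both energies are finite and both measures integrate $\log(1+x^2)$, the extra logarithms cancel and \eqref{J} equals \eqref{formal}.

\subsection{Statement of the results}

We shall prove the following, which is Theorem 1.1 of \cite{HK}.

\begin{theorem}\label{LDP}
Let $\I(\mu)=\inf_{\nu\in\Mc}\J(\mu,\nu)$. Under $\p_N$, the measures $\mu^N$ obey a LDP with speed $N^2$ and good rate function $\I-\min\J$. In detail:
\begin{itemize}
\item[{\rm (a)}] For every $\gamma\in\R$, the set $\{\mu\in\Ma:\I(\mu)\leq\gamma\}$ is compact.
\item[{\rm (b)}] There is exactly one pair $(\mu^*,\nu^*)$ minimizing $\J$ on $\Ma\times\Mc$.
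\item[{\rm (c)}] If $\F\subset\Ma$ is closed, then
\[
\limsup_{N\to\infty}\frac1{N^2}\log\p_N(\mu^N\in\F)\leq-\inf_{\F}\I+\J(\mu^*,\nu^*).
\]
\item[{\rm (d)}] If $\mathcal O\subset\Ma$ is open, then
\[
\liminf_{N\to\infty}\frac1{N^2}\log\p_N(\mu^N\in\mathcal O)\geq-\inf_{\mathcal O}\I+\J(\mu^*,\nu^*).
\]
\end{itemize}
\end{theorem}

The theorem will follow from two statements about one explicit functional. Let $\mu\in\Ma$ have a finite first moment $m(\mu)=\int x\,d\mu$. Let $c=c(\mu)$ be the smallest $c\geq0$ such that $\int(x+c)^{-1/2}d\mu(x)\leq2b$, and put $r(x)=\sqrt{x+c}$. Thus $c\leq1/(4a)$ and
\begin{equation}\label{c}
\int\frac{d\mu}{r}\leq2b,\qquad\text{with equality if }c>0.
\end{equation}
The Br\'ezin--Gross functional is
\begin{equation}\label{Phi}
\Phi(\mu)=2b\int r\,d\mu-\frac12\iint\log\big(r(x)+r(y)\big)d\mu(x)d\mu(y)-ac-\kappa,
\end{equation}
where $\kappa=\frac34+\frac14\log a$, so that $\Phi(\delta_0)=0$. It is finite because $r$ and $1/r$ are integrable. We compare it with the integral against the Haar probability measure
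\[
F_N(X)=\int_{\mathcal U_N(\C)}e^{2Nb\langle V,X\rangle}dV,\qquad X\in\C^{N\times N}.
\]

\begin{proposition}\label{integral}
There is a constant $C$, depending only on $a$, such that for all $N\geq2$ and $X\in\C^{N\times N}$,
\[
\Big|\frac1{N^2}\log F_N(X)-\Phi(\mu_X)\Big|\leq C\,\frac{\log N+m(\mu_X)}{N^{1/3}}.
\]
\end{proposition}

Next, set $H(\mu)=I(\mu)+m(\mu)$ if $m(\mu)<\infty$, and $H(\mu)=+\infty$ otherwise.

\begin{proposition}\label{equilibrium}
If $H(\mu)=+\infty$, then $\I(\mu)=+\infty$. Otherwise the infimum defining $\I(\mu)$ is attained, and
\[
\I(\mu)=H(\mu)-\Phi(\mu)-\kappa.
\]
\end{proposition}

\subsection{Variations and scope}

The proof does not depend on the parity of $N$, and it allows $\alpha$ to vary with $N$ as long as $\alpha=o(N)$, see Remark \ref{square}. Since we work with matrices only, we say nothing about the auxiliary particles of \cite{HK}, nor about the related particle systems mentioned there.

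\subsection{Strategy of the proof}

Besides standard tools, we quote two textbook results.
\begin{itemize}
\item[(F1)] \emph{The centered square case} \cite[Section 5.5]{HP}, see also \cite[Theorem 1.1]{H}. Let $\Q_N$ be the law \eqref{model} with $M=N$ and $A=0$, for which the $x_i$ have density proportional to $\prod_{i<j}(x_i-x_j)^2\prod_ie^{-Nx_i}$. Under $\Q_N$, the measures $\mu^N$ obey a LDP on $\Ma$ with speed $N^2$ and good rate function $H-\min H$.
\item[(F2)] \emph{Positivity of the energy} \cite[Lemma I.1.8]{ST}. If two compactly supported measures $\lambda,\lambda'$ in the plane have the same finite mass and finite energies, then $I(\lambda,\lambda')$ is finite and $I(\lambda-\lambda')\geq0$, with equality only if $\lambda=\lambda'$. By \eqref{IT}, the same holds for $I_T$ and measures on $\R$ with arbitrary support.
\end{itemize}

In Section \ref{sec:integral} we prove Proposition \ref{integral}. The Laplace and heat equations are familiar tools for unitary integrals \cite{IZ,Ma}. Our use of them is a quantitative version of the classical fact that a positive eigenfunction of the Laplacian is a mixture of exponentials, see e.g.\ \cite{CL}.

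In Section \ref{sec:equilibrium} we prove Proposition \ref{equilibrium} by writing down the optimal $\nu$. The parameter $c$ of Br\'ezin and Gross turns out to be the length of the interval on which the constraint is saturated. Constrained measures of this kind are studied by balayage in \cite[Section 3]{DKRZ}.

In Section \ref{sec:proof} we deduce Theorem \ref{LDP} by the tilting argument of Varadhan's lemma.

\begin{remark}\label{square}
It is enough to treat $\alpha=0$. Indeed, deleting the last $\alpha$ rows of $X$ produces the square model, and changes $X^*X$ by a matrix of rank at most $\alpha$. By interlacing, the distribution function of $\mu_X$ changes by at most $\alpha/N$, so $\mu_X$ moves by at most $\alpha/N$ in the L\'evy metric. A LDP with a good rate function is preserved under a perturbation whose size tends to zero uniformly \cite[Theorem 4.2.13]{DZ}, and $\J$ does not involve $\alpha$. We therefore take $M=N$ in the rest of the paper.
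\end{remark}

\section{A uniform estimate for the unitary integral}\label{sec:integral}

The function $F_N$ satisfies $\Delta F_N=4aN^3F_N$, where $\Delta$ is the Laplacian of $\C^{N\times N}\simeq\R^{2N^2}$. In this section we check that
\[
G(X)=e^{\psi(X)},\qquad\psi(X)=N^2\Phi(\mu_X),
\]
nearly satisfies the same equation, and we deduce that $\psi$ is close to $\log F_N$.

\subsection{An algebraic identity}

Given $\mu$, with $c$ and $r$ as in \eqref{c}, introduce
\begin{equation}\label{q}
q(x)=\frac1{r(x)}\Big(b-\frac12\int\frac{d\mu(y)}{r(x)+r(y)}\Big),\qquad x>-c.
\end{equation}
By \eqref{c} we have $0\leq q\leq b/r$. The next identity is the large $N$ equation solved in \cite{BG}.

\begin{lemma}\label{loop}
If $\mu$ has finite support, then for $x>-c$,
\[
xq(x)^2+\int\frac{xq(x)-yq(y)}{x-y}\,d\mu(y)=a,
\]
where the quotient is understood as a derivative when $y=x$.
\end{lemma}

\begin{proof}
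Let $y,z$ be independent with law $\mu$. Write $r=r(x)$, $r_1=r(y)$, $r_2=r(z)$ and $\Pi=(r+r_1)(r+r_2)(r_1+r_2)$. Since $x-y=r^2-r_1^2$, definition \eqref{q} gives
\begin{align*}
r^2q(x)^2&=a-\E\frac b{r+r_1}+\frac14\E\frac{r_1+r_2}\Pi,\\
\E\frac{r^2q(x)-r_1^2q(y)}{x-y}&=\E\frac b{r+r_1}-\frac12\E\frac{r_2}\Pi.
\end{align*}
By the symmetry between $r_1$ and $r_2$, these add up to $a$. This settles the case $c=0$. If $c>0$, then $b=\frac12\E\frac1{r_2}$, so $q(x)=\frac12\E\frac1{r_2(r+r_2)}$ and
\[
q(x)^2+\E\frac{q(x)-q(y)}{x-y}=\frac14\E\frac{r_1+r_2}{r_1r_2\Pi}-\frac12\E\frac1{r_2\Pi}=0.
\]
Subtracting $c$ times this identity from the previous sum proves the lemma.
\end{proof}

\subsection{An approximate eigenfunction}

We recall the radial part of $\Delta$. Where the $x_i$ are positive and distinct, we have $\langle\nabla x_i,\nabla x_j\rangle=4x_i\delta_{ij}$, and Lebesgue measure induces a density proportional to $\mathcal D=\prod_{i<j}(x_i-x_j)^2$. Hence, for a symmetric function $f$ of the $x_i$ and with $\partial_i=\partial/\partial x_i$,
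\begin{equation}\label{radial}
\frac14\Delta f=\frac1{\mathcal D}\sum_i\partial_i\big(x_i\mathcal D\,\partial_if\big)
=\sum_i\big(x_i\partial_i^2f+\partial_if\big)+\sum_{i\neq j}\frac{x_i\partial_if-x_j\partial_jf}{x_i-x_j}.
\end{equation}

\begin{lemma}\label{eigen}
The function $\psi$ is of class $C^2$ on $\C^{N\times N}$ and has a bounded gradient. Moreover $\psi(0)=0$,
\begin{equation}\label{bounds}
\psi(X)\leq2Nb\sum_i\sqrt{x_i},\qquad\text{and}\qquad
aN^2\leq\frac{\Delta G}{4NG}\leq aN^2+\frac{aN}4.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1 (Freezing $c$).} Regard $c$ as a free real variable. On the open set of pairs $(X,c)$ with $X^*X+c>0$, the matrix $R=(X^*X+c)^{1/2}$ is smooth. So are $h=\frac1N\tr R^{-1}$ and
\[
\Psi(X,c)=2Nb\tr R-\frac12\log\det(R\otimes\mathrm{Id}+\mathrm{Id}\otimes R)-N^2(ac+\kappa).
\]
The determinant equals $\prod_{i,j}(r_i+r_j)$ with $r_i=\sqrt{x_i+c}$. Thus $\psi(X)=\Psi(X,c(\mu_X))$, and
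\[
\partial_c\Psi=N^2\big(bh-h^2/4-a\big)=-N^2(b-h/2)^2.
\]
For fixed $X$, the function $h$ decreases from $+\infty$ to $0$ with $\partial_ch<0$. The equation $h=2b$ therefore has a unique solution $\tilde c(X)$, which is smooth in $X$, and $c(\mu_X)=\max(\tilde c(X),0)$. As $\partial_c\Psi$ has a double zero at $\tilde c(X)$, Taylor's formula gives
\begin{equation}\label{cubic}
\Psi(X,c)=\Psi(X,\tilde c(X))+(c-\tilde c(X))^3\,\Theta(X,c)
\end{equation}
with $\Theta$ smooth. Consequently
\[
\psi(X)=\Psi(X,\tilde c(X))+\max(-\tilde c(X),0)^3\,\Theta(X,0),
\]
where the last term is read as zero if $\tilde c(X)>0$. This function is $C^2$.

Now fix $X_0$ and let $c_0=c(\mu_{X_0})$. If $\tilde c(X_0)<0$, then $\psi=\Psi(\cdot,c_0)$ near $X_0$. Otherwise $c_0=\tilde c(X_0)$, and \eqref{cubic} shows that $\psi(X)-\Psi(X,c_0)=O(\|X-X_0\|^3)$. In both cases, the first two derivatives of $\psi$ may be computed with $c$ held fixed.

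\medskip\noindent
\textbf{Step 2 (Differentiation).} By continuity we may assume that the $x_i$ are positive and distinct. Let $q$ be associated with $\mu_X$. Step 1 gives
\[
\partial_i\psi=\frac1{2r_i}\Big(2Nb-\sum_j\frac1{r_i+r_j}\Big)=Nq(x_i),
\qquad
\partial_i^2\psi=Nq'(x_i)+\frac1{16r_i^4},
\]
where the last term comes from differentiating $r_j$ in the summand $j=i$. In particular $0\leq\partial_i\psi\leq Nb/\sqrt{x_i}$. This yields $\|\nabla\psi\|^2\leq4aN^3$ and, since $\psi(0)=N^2\Phi(\delta_0)=0$, the first inequality in \eqref{bounds}.

We next apply \eqref{radial} to $G$. The terms $N(x_iq'(x_i)+q(x_i))$ supply the missing diagonal of the double sum, so Lemma \ref{loop} gives
\[
\frac{\Delta G}{4G}
=N^2\sum_ix_iq(x_i)^2+N\sum_{i,j}\frac{x_iq(x_i)-x_jq(x_j)}{x_i-x_j}+\sum_i\frac{x_i}{16r_i^4}
=aN^3+\sum_i\frac{x_i}{16r_i^4}.
\]
Finally, $0\leq\sum_ix_ir_i^{-4}\leq\big(\sum_ir_i^{-1}\big)^2\leq4aN^2$ by \eqref{c}.
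\end{proof}

\subsection{Proof of Proposition \ref{integral}}

\begin{proof}
Fix $X$ and write $m=m(\mu_X)=\|X\|^2/N$. Let $p\geq1$ and $t=p^2+1$.

\medskip\noindent
\textbf{Step 1 ($G$ is nearly a Laplace transform).} Consider the heat semigroup with generator $\Delta/(4N)$,
\[
P_sG(X)=\Big(\frac N{\pi s}\Big)^{N^2}\int G(Y)e^{-N\|Y-X\|^2/s}dY.
\]
By Lemma \ref{eigen}, $G$, $\nabla G$ and $\Delta G$ grow at most exponentially, so $\partial_sP_sG=P_s(\Delta G)/(4N)$. Hence $\partial_s\log P_sG$ lies between $aN^2$ and $aN^2+aN/4$, and everywhere
\begin{equation}\label{heat}
0\leq\log P_tG-\psi-aN^2t\leq aNt/4.
\end{equation}
Let $W$ be a random matrix with the probability density
\[
\rho(W)=\frac{(Nt/\pi)^{N^2}}{P_tG(0)}\,G(tW)e^{-Nt\|W\|^2}.
\]
The substitution $Y=tW$ shows that $\E e^{2N\langle W,X\rangle}=e^{N^2m/t}P_tG(X)/P_tG(0)$. Using \eqref{heat} at $X$ and at $0$, we get
\begin{equation}\label{first}
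\big|\log\E e^{2N\langle W,X\rangle}-\psi(X)\big|\leq\frac{aNt}4+\frac{N^2m}t.
\end{equation}

\medskip\noindent
\textbf{Step 2 ($W/b$ is nearly unitary).} The density $\rho$ is invariant under left multiplication by unitary matrices, so the polar part $V=W(W^*W)^{-1/2}$ is Haar distributed. Let $D=\|W-bV\|$. In terms of the singular values $s_i$ of $W$,
\[
D^2=\sum_i(s_i-b)^2\geq\tfrac12\|W\|^2-aN.
\]
We have $G(tW)\leq e^{2Nbt\sum s_i}$ by \eqref{bounds}, and $P_tG(0)\geq e^{aN^2t}$ by \eqref{heat}. Therefore $\rho\leq(Nt/\pi)^{N^2}e^{-NtD^2}$, and since $t-p^2=1$,
\begin{equation}\label{moment}
\E e^{Np^2D^2}\leq\Big(\frac{Nt}\pi\Big)^{N^2}\int e^{aN^2-N\|W\|^2/2}dW=(2te^a)^{N^2}.
\end{equation}

\medskip\noindent
\textbf{Step 3 (Comparison).} Let $\E'$ be the expectation weighted by $e^{2Nb\langle V,X\rangle}/F_N(X)$. This weight has mean one. It is at most $e^{N^2(a+m)}$, because $F_N\geq1$ by Jensen's inequality and $2b\langle V,X\rangle\leq aN+\|X\|^2$. The variable $\eta=2N\langle W-bV,X\rangle$ satisfies $p|\eta|\leq Np^2D^2+N^2m$. By Jensen's inequality and \eqref{moment},
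\begin{align*}
\big|\log\E e^{2N\langle W,X\rangle}-\log F_N(X)\big|
&=\big|\log\E'e^\eta\big|\leq\frac1p\log\E'e^{p|\eta|}\\
&\leq\frac{N^2}p\big(2a+2m+\log(2t)\big).
\end{align*}
Adding \eqref{first} and choosing $p=N^{1/3}$ proves the proposition.
\end{proof}

\section{Solution of the constrained problem}\label{sec:equilibrium}

In this section $\mu\in\Ma$ is fixed. We first construct a measure on $\R_-$ from its logarithmic potential, and then show that it minimizes $\J(\mu,\cdot)$. We write $U^\nu(x)=-\int\log|x-u|\,d\nu(u)$.

\subsection{The optimal measure}

Assume that $m(\mu)<\infty$. Using principal branches, extend $r(z)=\sqrt{z+c}$ and $q(z)$ to $\C\setminus\R_-$, and set
\[
g(z)=2b\big(r(z)-\sqrt z\,\big)-\int\log\big(r(z)+r(y)\big)d\mu(y).
\]
Values on $\R_-$ are taken from the upper half-plane. Since $\re r(z)\geq0$, we have
\begin{equation}\label{dom}
|r(z)+r(y)|\geq\max\big(|r(z)|,r(y)\big),\qquad y\geq0.
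\end{equation}
As $r$ and $1/r$ are $\mu$-integrable, $g$ is continuous on the closed upper half-plane.

\begin{lemma}\label{candidate}
There is $\nu_\mu\in\Mc$ which coincides with $\sigma$ on $[-c,0]$, integrates $\log(1+u^2)$, and satisfies $U^{\nu_\mu}=\re g$ on $\R$. Moreover $I_T(\nu_\mu)<\infty$.
\end{lemma}

\begin{proof}
Let $S(z)=-g'(z)=b/\sqrt z-q(z)$. By \eqref{dom} and \eqref{c}, we have $|q(z)|\leq2b/|r(z)|$, the boundary values of $S$ are continuous away from $0$ and $-c$, and $zS(z)\to1/2$ as $|z|\to\infty$. Cauchy's formula on a contour surrounding $\R_-$ thus gives
\begin{equation}\label{cauchy}
S(x)=\int_{-\infty}^0\frac{f(u)}{x-u}\,du,\quad x>0,\qquad\text{where } f(u)=-\frac1\pi\im S(u+i0).
\end{equation}
On $(-c,0)$ the function $q$ is real, so $f$ is the density of $\sigma$. At $u=-c-\tau^2$ with $\tau>0$, we have $r(u)=i\tau$ and
\[
f(u)=\frac b{\pi\sqrt{|u|}}-\frac{\beta}{\pi\tau},\qquad
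\beta=b-\frac12\int\frac r{r^2+\tau^2}\,d\mu.
\]
We claim that $0\leq\beta\leq b\tau^2/(c+\tau^2)$. The lower bound follows from \eqref{c}. The upper bound is clear if $c=0$. If $c>0$, it follows from $r^2\geq c$, because equality in \eqref{c} gives $\beta=\frac12\int\frac{\tau^2}{r^2+\tau^2}\frac{d\mu}r$. Hence $0\leq\beta/\tau\leq b/\sqrt{|u|}$, and $d\nu_\mu=f\,du$ satisfies $0\leq\nu_\mu\leq\sigma$. By monotone convergence, its mass is $\lim_{x\to+\infty}xS(x)=1/2$.

Integrating \eqref{cauchy} from $1$ to $x\geq1$, we find
\[
g(x)+\frac12\log x-g(1)=\int\log\frac{x(1-u)}{x-u}\,d\nu_\mu(u).
\]
As $x\to+\infty$, the left side tends to $-g(1)$ and the integrand increases to $\log(1-u)$. Thus $\int\log(1-u)\,d\nu_\mu=-g(1)$ is finite, and $g(z)=-\int\log(z-u)\,d\nu_\mu(u)$ for $z\geq1$, hence on $\C\setminus\R_-$. Taking real parts at $z=x+i\varepsilon$ and letting $\varepsilon\downarrow0$ gives $U^{\nu_\mu}=\re g$ on $\R$, again by monotone convergence. In particular $U^{\nu_\mu}\leq2b\sqrt c-\int\log r\,d\mu$, so $I_T(\nu_\mu)$ is finite.
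\end{proof}

\subsection{Proof of Proposition \ref{equilibrium}}

\begin{proof}
If $m(\mu)=\infty$, the last integral in \eqref{J} is $+\infty$. If $m(\mu)<\infty$ and $I(\mu)=\infty$, then $I_T(\mu)=\infty$. In both cases $\I(\mu)=+\infty$. We now assume that $H(\mu)<\infty$, so that $I_T(\mu)<\infty$.

\medskip\noindent
\textbf{Step 1 (Optimality).} Let $w=2U^{\nu_\mu}-U^\mu$. Lemma \ref{candidate} and the identity $y-u=r(y)^2-r(u)^2$ give
\begin{equation}\label{w}
w(u)=4b\re r(u)-\int\log\left|\frac{r(y)+r(u)}{r(y)-r(u)}\right|d\mu(y),\qquad u<0.
\end{equation}
For $u\leq-c$, the number $r(u)$ is purely imaginary and $w(u)=0$. For $-c<u<0$, the logarithm is at least $2r(u)/r(y)$, so equality in \eqref{c} gives $w(u)\leq0$.

Let $\nu\in\Mc$ with $I_T(\nu)<\infty$. Since $2\nu_\mu-\mu$ has mass zero, its potential for the kernel \eqref{IT} is $w$ plus a constant. This constant integrates to zero against $\nu-\nu_\mu$. Therefore
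\begin{align*}
\J(\mu,\nu)-\J(\mu,\nu_\mu)&=I_T(\nu-\nu_\mu)+I_T(2\nu_\mu-\mu,\nu-\nu_\mu)\\
&=I_T(\nu-\nu_\mu)+\int_{-c}^0(-w)\,d(\sigma-\nu)\;\geq\;0
\end{align*}
by (F2). This shows that $\I(\mu)=\J(\mu,\nu_\mu)$.

\medskip\noindent
\textbf{Step 2 (The minimal value).} We need the elementary integrals
\begin{equation}\label{elementary}
\int_{-c}^0r\,d\sigma=\frac{bc}2,\qquad
\int_{-c}^0\log\frac{s+r}{s-r}\,d\sigma=2b\big(s-\sqrt{s^2-c}\,\big),\quad s>\sqrt c.
\end{equation}
To check them, put $u=-c\cos^2\theta$ with $0\leq\theta\leq\pi/2$, so that $r=\sqrt c\sin\theta$ and $d\sigma=\frac{2b}\pi r\,d\theta$. The first is then immediate. In the second, both sides vanish as $s\to\infty$, and their derivatives in $s$ agree:
\[
-\frac{4b}\pi\int_0^{\pi/2}\frac{c\sin^2\theta}{s^2-c\sin^2\theta}\,d\theta=2b\Big(1-\frac s{\sqrt{s^2-c}}\Big).
\]
Having finite energy, $\mu$ has no atom at $0$, so we may take $s=r(y)$ in \eqref{elementary}. With \eqref{w} and Lemma \ref{candidate}, we obtain
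\begin{align*}
\int w\,d\nu_\mu&=2ac-2b\int\big(r(y)-\sqrt y\,\big)d\mu(y),\\
\int U^{\nu_\mu}d\mu&=2b\int\big(r(y)-\sqrt y\,\big)d\mu(y)-\iint\log\big(r(x)+r(y)\big)d\mu(x)d\mu(y).
\end{align*}
Half the difference of these two lines is
\[
I(\nu_\mu)-I(\mu,\nu_\mu)=2b\int\sqrt y\,d\mu(y)-\Phi(\mu)-\kappa.
\]
Both $\mu$ and $\nu_\mu$ integrate $\log(1+x^2)$, so $\J(\mu,\nu_\mu)$ is given by \eqref{formal}. It thus equals $H(\mu)-\Phi(\mu)-\kappa$.
\end{proof}

\section{Proof of Theorem \ref{LDP}}\label{sec:proof}

It remains to combine the two propositions. We work on the compact sets $\K_L=\{\mu\in\Ma:m(\mu)\leq L\}$.

\begin{lemma}\label{continuity}
For every $L>0$, the restriction of $\Phi$ to $\K_L$ is continuous.
\end{lemma}

\begin{proof}
Let $\mu_n\to\mu$ in $\K_L$. For each $s>0$, the integral $\int(x+s)^{-1/2}d\mu_n$ converges to $\int(x+s)^{-1/2}d\mu$. This limit is larger than $2b$ if $s<c(\mu)$, and smaller than $2b$ if $s>c(\mu)$. Hence $c(\mu_n)\to c(\mu)$, and the law $\lambda_n$ of $\sqrt{x+c(\mu_n)}$ under $\mu_n$ converges weakly to the law of $r$ under $\mu$. By \eqref{c}, all these laws are carried by $(0,\infty)$ and $\int(s^2+1/s)\,d\lambda_n(s)$ is bounded. The functions $s$ and $\log(s+s')$ are therefore bounded in $L^2(\lambda_n\otimes\lambda_n)$. By uniform integrability, each term of \eqref{Phi} converges.
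\end{proof}

\subsection{Proof of Theorem \ref{LDP} (a), (b)}

\begin{proof}
Let $m=m(\mu)<\infty$. From $|x-y|\leq(1+x)(1+y)$, from $-\log(r(x)+r(y))\leq1/r(x)$ and from Jensen's inequality, we get
\[
H(\mu)\geq m-2\log(1+m),\qquad\Phi(\mu)\leq\sqrt{4am+1}+b-\kappa.
\]
By Proposition \ref{equilibrium}, each level set of $\I$ is thus contained in some $\K_L$. On this compact set, $\I=H-\Phi-\kappa$ is lower semi-continuous by (F1) and Lemma \ref{continuity}. This proves (a).

Since $\I$ is not identically $+\infty$, it has a minimizer $\mu^*$, and $(\mu^*,\nu_{\mu^*})$ minimizes $\J$. The quadratic part of $\J$ is $\frac34I_T(\mu)+I_T(\nu-\mu/2)$. If $(\mu,\nu)$ and $(\mu',\nu')$ are two minimizers, the value of $\J$ at their midpoint is therefore
\[
\min\J-\tfrac3{16}I_T(\mu-\mu')-\tfrac14I_T\big(\nu-\nu'-\tfrac12(\mu-\mu')\big).
\]
By (F2), this forces $\mu=\mu'$ and then $\nu=\nu'$, which proves (b).
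\end{proof}

\subsection{Proof of Theorem \ref{LDP} (c), (d)}

\begin{proof}
We have $d\p_N/d\Q_N=e^{2N\langle A,X\rangle-aN^2}$ with $A=b\,\mathrm{Id}$. Both $\Q_N$ and $\mu_X$ are invariant under $X\mapsto V^*X$ for unitary $V$. Averaging over $V$ and using Proposition \ref{integral}, we find for fixed $L$ and any Borel set $\B\subset\K_L$,
\begin{equation}\label{tilt}
\p_N(\mu^N\in\B)=e^{-aN^2}\int_{\{\mu_X\in\B\}}F_N\,d\Q_N
=e^{o(N^2)}\int_{\{\mu_X\in\B\}}e^{N^2(\Phi(\mu_X)-a)}d\Q_N.
\end{equation}
The Gaussian integral $\int e^{N\|X\|^2/2}d\p_N=(2e^a)^{N^2}$, its analogue for $a=0$, and Markov's inequality give
\begin{equation}\label{tail}
\max\big\{\p_N(\mu^N\notin\K_L),\,\Q_N(\mu^N\notin\K_L)\big\}\leq e^{-N^2(L/2-a-\log2)}.
\end{equation}
We first prove the two bounds with the rate function $\mathcal R=H-\min H-\Phi+a$, which is set to $+\infty$ where $H=+\infty$.

Let $\F$ be closed and $\varepsilon>0$. By Lemma \ref{continuity}, $\F\cap\K_L$ is a finite union of closed sets $\F_j=\{\mu\in\F\cap\K_L:j\varepsilon\leq\Phi(\mu)\leq(j+1)\varepsilon\}$ with $j\in\mathbb Z$. By \eqref{tilt} and (F1),
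\[
\limsup_{N\to\infty}\frac1{N^2}\log\p_N(\mu^N\in\F_j)\leq(j+1)\varepsilon-a-\inf_{\F_j}(H-\min H)\leq\varepsilon-\inf_\F\mathcal R.
\]
Summing the probabilities over $j$, adding \eqref{tail}, and letting $\varepsilon\to0$ and $L\to\infty$, we obtain the upper bound $-\inf_\F\mathcal R$.

Let $\mathcal O$ be open, let $\mu\in\mathcal O$ satisfy $H(\mu)<\infty$, and let $\varepsilon>0$. Choose $L\geq m(\mu)$ with $L/2-a-\log2>H(\mu)-\min H$. Then choose an open neighborhood $\B\subset\mathcal O$ of $\mu$ such that $\Phi\geq\Phi(\mu)-\varepsilon$ on $\B\cap\K_L$. By \eqref{tilt},
\[
\p_N(\mu^N\in\mathcal O)\geq e^{N^2(\Phi(\mu)-a-\varepsilon+o(1))}\Big(\Q_N(\mu^N\in\B)-\Q_N(\mu^N\notin\K_L)\Big).
\]
By (F1), the first probability in the bracket is at least $e^{-N^2(H(\mu)-\min H+o(1))}$, and by \eqref{tail} the second is negligible in comparison. Letting $\varepsilon\to0$ and optimizing over $\mu$, we obtain the lower bound $-\inf_{\mathcal O}\mathcal R$.

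Applied to the whole space, the two bounds show that $\inf\mathcal R=0$. By Proposition \ref{equilibrium}, $\mathcal R$ differs from $\I$ by a constant, so $\mathcal R=\I-\J(\mu^*,\nu^*)$. This proves (c) and (d).
\end{proof}

\end{document}
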